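\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cd}{\mathbf{cd}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The $\cd$-indices of Gorenstein* posets beyond rank $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai and Nevo characterized the $\cd$-indices of Gorenstein* posets of rank $5$. We extend their theorem to every rank: given the coefficients of the monomials with one $\dd$, we determine all possible values of the coefficient of any monomial with two $\dd$'s. In rank $6$ we characterize the whole $\cd$-index outside certain boundary strips. Finally, we disprove the conjecture of Murai and Nevo that the $\cd$-index is the flag $f$-vector of a colored complex. The counterexample is a regular CW-sphere of dimension $5$, the smallest dimension possible.
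\end{abstract}

\maketitle

\section{Introduction}

Which polynomials are $\cd$-indices of Gorenstein* posets? Murai and Nevo \cite{MN2} answered this question in rank $5$, and to our knowledge no answer is known in any higher rank (see the survey \cite{Bay}). In this paper we extend their answer to higher ranks, and we decide exactly when their conjectural necessary condition from \cite{MN1} holds.

We begin with notation. Let $P$ be a graded poset of rank $n+1$ with $\hat0$ and $\hat1$. It is \emph{Gorenstein*} if the order complex of $P-\{\hat0,\hat1\}$ is a homology sphere over a fixed field. For $S\subseteq[n]=\{1,\dots,n\}$, let $f_S$ count the chains of $P$ with rank set $S$, and put $h_S=\sum_{T\subseteq S}(-1)^{|S-T|}f_T$. Let $u_S$ be the word of length $n$ with $\bb$ in the positions of $S$ and $\aaa$ elsewhere. For Gorenstein* $P$, the sum $\sum_S h_Su_S$ is a polynomial $\Phi_P$ in $\cc=\aaa+\bb$ and $\dd=\aaa\bb+\bb\aaa$ \cite{BK}, the \emph{$\cd$-index}. Its coefficients are non-negative integers \cite{Ka1,St1}.

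A letter $\dd$ in a monomial has \emph{position} $i$ if the letters before it have total degree $i-1$. For $S\subseteq[n-1]$, let $\alpha_S=\alpha_S(P)$ be the coefficient of the monomial whose $\dd$'s have the positions $S$. We put $\alpha_S=0$ if $S$ contains consecutive integers. We abbreviate $\alpha_{\{i,j\}}$ to $\alpha_{ij}$, and so on, and write
$$\eps_{ij}=\alpha_i\alpha_j-\alpha_{ij}.$$
Murai and Nevo proved that $\eps_{ij}\ge0$ \cite[Proposition 4.4]{MN1}. Murai and Yanagawa \cite{MY} proved the sharp bound $\alpha_S\le\prod_{i\in S}\alpha_i$ for all $S$. Our first result says which values below the bound occur when $|S|=2$. The case $n=4$ is the main theorem of \cite{MN2}.

\begin{theorem}\label{thm:all}
Let $1\le i$ and $i+2\le j\le n-1$, and let $a_1,\dots,a_{n-1},a$ be non-negative integers. Choose $k$ with $i<k<j$ for which $a_k$ is smallest. There is a Gorenstein* poset of rank $n+1$ with $\alpha_r=a_r$ for all $r$ and $\alpha_{ij}=a$ if and only if one of the following holds.
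\begin{itemize}
\item[(i)] $a_k=0$ and $a=a_ia_j$.
\item[(ii)] $a_k=1$ and $a=a_ia_j-(b_1c_1+b_2c_2+b_3c_3)$, where $b_l,c_l\in\ZZ_{\ge0}$ satisfy
\begin{itemize}
\item[$\bullet$] $b_1+b_2+b_3\le a_i$, with equality if $k=i+1$;
\item[$\bullet$] $c_1+c_2+c_3\le a_j$, with equality if $k=j-1$;
\item[$\bullet$] $|\{l: b_lc_l\ne0\}|\le a_r$ whenever $i<r<j$ and $r\ne k$.
\end{itemize}
\item[(iii)] $a_k\ge2$ and $a\le a_ia_j$.
\end{itemize}
\end{theorem}

In rank $6$ there are three monomials with two $\dd$'s, and their coefficients constrain one another. Call a polynomial \emph{realizable} if it is the $\cd$-index of a Gorenstein* poset.

\begin{theorem}\label{thm:six}
Let $\Phi\in\ZZ_{\ge0}\langle\cc,\dd\rangle$ be the polynomial
$$\cc^5+\alpha_1\dd\cc^3+\alpha_2\cc\dd\cc^2+\alpha_3\cc^2\dd\cc+\alpha_4\cc^3\dd+\alpha_{13}\dd^2\cc+\alpha_{14}\dd\cc\dd+\alpha_{24}\cc\dd^2,$$
and assume the necessary conditions $\eps_{13},\eps_{14},\eps_{24}\ge0$.
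\begin{itemize}
\item[(i)] If $\alpha_2=0$, then $\Phi$ is realizable if and only if $\eps_{13}=\eps_{14}=0$.
\item[(ii)] If $\alpha_2=1$, then $\Phi$ is realizable if and only if there are $b_l,p_l,q_l\in\ZZ_{\ge0}$ $(l=1,2,3)$, with $q_l=0$ whenever $p_l=0$, such that
\begin{gather*}
\textstyle \alpha_1=\sum b_l,\qquad \alpha_3=\sum p_l,\qquad \eps_{24}=\sum q_l,\\
\textstyle \eps_{13}=\sum b_lp_l,\qquad \eps_{14}=\sum b_lq_l.
\end{gather*}
\item[(iii)] If $0<4\alpha_1\le\alpha_{13}\le\alpha_1(\alpha_3-4)$ and $0<4\alpha_4\le\alpha_{24}\le\alpha_4(\alpha_2-4)$, then $\Phi$ is realizable.
\item[(iv)] If $\Phi$ is realizable, then $\eps_{14}\le\min\{\alpha_1,\eps_{13}\}\cdot\min\{\alpha_4,\eps_{24}\}$.
\end{itemize}
\end{theorem}

The case $\alpha_3\le1$ follows by duality, and the case $\alpha_1\alpha_4=0$ is covered by Theorem \ref{thm:all}. Part (iv) shows that the bounds $\eps_{ij}\ge0$ are not sufficient, however large $\alpha_2$ and $\alpha_3$ are. We do not obtain a complete characterization in rank $6$. What remains are the cases with $\alpha_2,\alpha_3\ge2$ in which $\alpha_{13}$ is within $4\alpha_1$, or $\alpha_{24}$ is within $4\alpha_4$, of an end of its range.

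We turn to monomials with more $\dd$'s. A simplicial complex is \emph{$(n-1)$-colored} if its vertices have colors in $[n-1]$ and the ends of each edge have different colors. Murai and Nevo conjectured \cite[Conjecture 4.3]{MN1} that for every regular CW-sphere, and more generally every Gorenstein* poset, of rank $n+1$ there is an $(n-1)$-colored complex having exactly $\alpha_S$ faces with color set $S$, for all $S$. Equivalently, the $\alpha_S$ form the Hilbert function of a standard multigraded algebra \cite{Ka2}. They proved this for $n\le5$. Karu \cite{Ka2} proved it for Gorenstein* simplicial complexes, and proved the consequence $\alpha_{S\cup T}\le\alpha_S\alpha_T$ ($S\cap T=\emptyset$) for shellable spheres. The conjecture fails in the first open case.

\begin{theorem}\label{thm:counter}
There is a regular CW-sphere of dimension $5$ with
$$\alpha_1=\alpha_5=2,\qquad\alpha_{13}=\alpha_{35}=3,\qquad\alpha_{135}=6.$$
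No colored complex has these face numbers. Consequently, the conjecture of Murai and Nevo holds in rank $n+1$ if and only if $n\le5$.
\end{theorem}

All posets that we construct come from regular CW-spheres, so Theorems \ref{thm:all} and \ref{thm:six} also hold for that class.

Outline of the paper: Section \ref{sec:split} collects the constructions. Theorems \ref{thm:all}, \ref{thm:six} and \ref{thm:counter} are proved in Sections \ref{sec:all}, \ref{sec:six} and \ref{sec:counter} respectively. Section \ref{sec:Q} lists open questions.

\section{Splitting and zipping}\label{sec:split}

Expanding $\cc$ and $\dd$ shows that $h_S$ is the sum of the $\alpha_T$ over all $T$ such that $|S\cap\{t,t+1\}|=1$ for each $t\in T$. Hence, for $1\le i<j\le n-1$,
\begin{equation}\label{eq:h}
\begin{aligned}
h_{[i]}&=h_{[i+1,n]}=1+\alpha_i,\\
h_{[i+1,j]}&=h_{[i]\cup[j+1,n]}=1+\alpha_i+\alpha_j+\alpha_{ij}.
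\end{aligned}
\end{equation}
In particular $P$ has $\alpha_1+2$ atoms and $\alpha_{n-1}+2$ coatoms. As in \cite{MN1}, we get
\begin{equation}\label{eq:eps}
\eps_{ij}=h_{[i]}\,h_{[j+1,n]}-h_{[i]\cup[j+1,n]}.
\end{equation}
So $\eps_{1,n-1}$ counts the incomparable pairs of an atom and a coatom.

Dualizing a poset reverses all $\cd$-monomials. The \emph{join} $P*Q$ is obtained by placing $Q-\{\hat0\}$ above $P-\{\hat1\}$, and $\Phi_{P*Q}=\Phi_P\Phi_Q$ \cite[Lemma 1.1]{St1}. We write $B_m$ for the Boolean algebra of rank $m$. Thus $\Phi_{B_2}=\cc$ and $\Phi_{B_4}=\cc^3+2\dd\cc+2\cc\dd$. An $(m+2)$-gon has $\cd$-index $\cc^2+m\dd$.

Call $P$ a \emph{PL poset} if the order complex of $P-\{\hat0,\hat1\}$ is a PL sphere. Intervals, duals and joins of PL posets are PL, and a PL poset is the face poset of a regular CW-sphere (see \cite[Section 2]{Re}). We use geometric language for such posets. Elements of rank $r+1$ are $r$-cells, atoms are vertices, coatoms are facets, and a closed cell contains the cells below it.

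\begin{definition}
Let $P$ be a PL poset.
\begin{itemize}
\item[(1)] (Reading \cite{Re}) Suppose that a cell $x$ covers exactly two cells $y$ and $z$, that $y$ and $z$ have the same boundary, and that every cell containing both of them contains $x$. To \emph{zip} $x$ is to delete $x$ and identify $y$ with $z$.
\item[(2)] Let $\sigma$ be an $r$-cell with $r\ge1$, and let $D$ be a subcomplex of $\partial\sigma$ which is a PL $(r-1)$-ball. To \emph{split $\sigma$ along $D$} is to insert in $\sigma$ a new $(r-1)$-cell $\tau$ with $\partial\tau=\partial D$. It cuts $\sigma$ into two $r$-cells, one of which has boundary $D\cup\tau$.
\end{itemize}
\end{definition}

Splitting along a single closed cell is the unzipping of \cite{MN2}.

\begin{lemma}\label{lem:ops}
Both operations produce PL posets. Zipping subtracts $\Phi_{[\hat0,y]}\,\dd\,\Phi_{[x,\hat1]}$ from the $\cd$-index, and splitting adds $\Phi_{[\hat0,\tau]}\,\dd\,\Phi_{[\sigma,\hat1]}$.
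\end{lemma}

\begin{proof}
For zipping this is \cite[Theorems 4.6 and 4.7]{Re}. For splitting, the closure $D'$ of $\partial\sigma-D$ is a PL ball by Newman's theorem. Regard $\sigma$ as a cone over $\partial\sigma$. The cones over $D$, $D'$ and $\partial D$ are PL balls, and they are the three new cells. Zipping $\tau$ in the dual poset undoes the splitting, which gives the formula.
\end{proof}

If $y$ or $\tau$ has rank $r$, then the displayed $\dd$ has position $r$. The operation therefore changes $\alpha_r$ by one and changes no $\alpha_S$ with $r\notin S$.

Let $R$ be a PL poset of rank at least $3$, and let $W$ be a multiset of facets of $R$. Starting from $R*B_2$, for each $w\in W$ in turn, split some facet containing $w$ along $w$. Call the result $R^W$. Then
\begin{equation}\label{eq:up}
\Phi_{R^W}=\Phi_R\,\cc+\sum_{w\in W}\Phi_{[\hat0,w]}\,\dd.
\end{equation}
The vertices of $R^W$ are those of $R$. Two of its facets contain all vertices. The others correspond to the members $w$ of $W$, and the facet $w'$ corresponding to $w$ has the same vertices as $w$.

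The dual construction, for a multiset $U$ of vertices of $R$, is denoted $R_U$. It is the suspension of $R$, with the edge over each vertex $u$ subdivided by as many points as there are copies of $u$ in $U$. From \eqref{eq:eps}, \eqref{eq:up} and their duals we obtain the following.

\begin{lemma}\label{lem:weights}
Let $R$ have rank $n-1\ge3$, and let $P=(R^W)_U$. Then $\alpha_1(P)=|U|$, $\alpha_{n-1}(P)=|W|$, and $\alpha_r(P)=\alpha_{r-1}(R)$ for $1<r<n-1$. Moreover, $\eps_{1,n-1}(P)$ is the number of pairs $(u,w)\in U\times W$ with $u\not<w$, counted with multiplicity.
\end{lemma}

\section{Monomials with two $\dd$'s in arbitrary rank}\label{sec:all}

We start with the necessary conditions. Let $P$ be Gorenstein* of rank $n+1$, and let $C_r$ be the vector space with basis the elements of rank $r$. As for a CW-complex, there are boundary maps $\partial\colon C_r\to C_{r-1}$ in which $y$ occurs in $\partial x$ exactly when $x$ covers $y$ \cite[Section 3]{MY}. The complex $C_{n+1}\to\dots\to C_0$ computes the reduced homology of a cone, so it is exact. The same holds for each interval $[\hat0,x]$ with $x\ne\hat0$.

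Let $Z_r(P)\subseteq C_r$ be the space of cycles, and put $\alpha_0=\alpha_n=0$. Since $\dim C_r=2+\alpha_{r-1}+\alpha_r$, exactness gives
$$\dim Z_r(P)=1+\alpha_r(P)\qquad(1\le r\le n).$$
For an element $x$ of rank greater than $r$, let
$$\beta_r(x)=\alpha_r(P)-\alpha_r([\hat0,x]).$$

\begin{lemma}\label{lem:beta}
\begin{itemize}
\item[(a)] We have $\beta_r(x)\ge0$, with equality if and only if $x$ is above all elements of rank $r$. Hence $\beta_r(x)>0$ implies $\beta_s(x)>0$ for $r<s<\operatorname{rank}x$.
\item[(b)] For $1\le r\le n-2$, the sum of $\beta_r(F)$ over all coatoms $F$ is $\eps_{r,n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $\beta_r(x)$ is the codimension in $Z_r(P)$ of the space of cycles supported below $x$. Every element of rank $r$ occurs in some cycle, namely in the boundary of an element covering it. This proves (a).

Counting chains by their coatom gives $\sum_F h_{[r]}([\hat0,F])=h_{[r]\cup\{n\}}+h_{[r]}$. By \eqref{eq:h} this reads
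$$(\alpha_{n-1}+2)(1+\alpha_r)-\sum_F\beta_r(F)=2+2\alpha_r+\alpha_{n-1}+\alpha_{r,n-1},$$
which is (b).
\end{proof}

The next two lemmas generalize the rank $5$ statements in \cite[Proposition 4.6]{MN1} and \cite[Section 3]{MN2}. The space $Z_k(P)$ takes the place of the graph used in \cite{MN2}.

\begin{lemma}\label{lem:zero}
If $\alpha_k=0$, then $\eps_{rs}=0$ for $1\le r<k<s\le n-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:beta}(a), every element of rank $k+1$ is above every element of rank $k$. So $f_{S\cup T}=f_Sf_T$ for $S\subseteq[k]$ and $T\subseteq[k+1,n]$. Now use \eqref{eq:eps}.
\end{proof}

\begin{lemma}\label{lem:one}
Suppose that $2\le k\le n-2$ and $\alpha_k=1$. There are non-negative integers $b_{l,r}$ and $c_{l,s}$, for $l=1,2,3$ and $1\le r<k<s\le n-1$, such that
\begin{itemize}
\item[(a)] $\sum_l b_{l,r}=\alpha_r-\alpha_{rk}$ and $\sum_l c_{l,s}=\alpha_s-\alpha_{ks}$;
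\item[(b)] $b_{l,r}>0$ implies $b_{l,r'}>0$ for $r<r'<k$, and $c_{l,s}>0$ implies $c_{l,s'}>0$ for $k<s'<s$;
\item[(c)] $\eps_{rs}=\sum_l b_{l,r}c_{l,s}$.
\end{itemize}
\end{lemma}

\begin{proof}
The plane $Z_k(P)$ is spanned by the vectors $\partial x$ with $x$ of rank $k+1$. The subposet of ranks $k+1$ and $k+2$ is Cohen--Macaulay \cite[III, Theorem 4.5]{St2}, hence connected. So some $w$ of rank $k+2$ covers two elements with independent boundaries. Then $\beta_k(w)=0$, and $Q=[\hat0,w]$ contains all elements of $P$ of rank at most $k$. By \eqref{eq:h}, $P$ and $Q$ have the same $\alpha_k$, $\alpha_r$ and $\alpha_{rk}$ for $r<k$. In particular $Q$ has exactly three coatoms $x_1,x_2,x_3$.

Each element of rank $k$ is below exactly two of these coatoms. Let $Y_l$ be the set of those not below $x_l$. It is non-empty because $\beta_k(x_l)=1$. Any $x\in P$ of rank $k+1$ also has $\beta_k(x)=1$, so it is not above some $y$, say $y\in Y_l$. The cycles in which $y$ does not occur form a line, which contains $\partial x$ and $\partial x_l$. Thus $x$ and $x_l$ cover the same elements. We conclude that rank $k+1$ is partitioned into sets $X_l\ni x_l$ such that
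\begin{equation}\label{eq:types}
\text{for $y\in Y_l$ and $x\in X_m$,}\qquad y<x\iff l\ne m.
\end{equation}

Choose $y_l\in Y_l$. Put $b_{l,r}=\beta_r(x_l)$, and let $c_{l,s}$ be $\beta_{n-s}(y_l)$ computed in the dual poset. Lemma \ref{lem:beta}(a) gives non-negativity and (b). Lemma \ref{lem:beta}(b) applied to $Q$ gives the first half of (a). The same argument in the dual poset produces three elements of rank $k$ with different sets of covers. By \eqref{eq:types} there is one in each $Y_l$, and it has the same covers as $y_l$. This gives the second half of (a).

Let $u$ have rank at most $k$ and $v$ rank at least $k+1$. By \eqref{eq:types}, $u\not<v$ if and only if, for some $l$, all elements of rank $k$ weakly above $u$ are in $Y_l$ and all elements of rank $k+1$ weakly below $v$ are in $X_l$. This $l$ is unique, and the condition says that $u\not<x_l$ and $y_l\not<v$. Hence, for $S\subseteq[r]$ and $T\subseteq[s+1,n]$,
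$$f_Sf_T-f_{S\cup T}=\sum_{l=1}^3\bigl(f_S-f_S([\hat0,x_l])\bigr)\bigl(f_T-f_T([y_l,\hat1])\bigr),$$
where ranks are measured in $P$. Multiply by $(-1)^{r-|S|+n-s-|T|}$ and sum over $S$ and $T$. By \eqref{eq:h} and \eqref{eq:eps} the result is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
(Necessity). Part (i) is Lemma \ref{lem:zero}, and (iii) is the known bound $\eps_{ij}\ge0$. For (ii), take $b_l=b_{l,i}$ and $c_l=c_{l,j}$ from Lemma \ref{lem:one}. The first two conditions follow from (a), since $\alpha_{ik},\alpha_{kj}\ge0$ and $\alpha_{k-1,k}=\alpha_{k,k+1}=0$. If $i<r<k$, then by (b) and (a) the number of $l$ with $b_l>0$ is at most $\sum_l b_{l,r}\le\alpha_r$. The case $k<r<j$ is symmetric.

(Sufficiency). Joining with copies of $B_2$ shifts positions. Splitting an $r$-cell along an $(r-1)$-cell raises $\alpha_r$ by one, and for $r\ne i,j$ it changes none of the other prescribed coefficients. So we may assume that $i=1$ and $j=n-1$, and it suffices to achieve $\alpha_r\le a_r$ for $i<r<j$. We use Lemma \ref{lem:weights} with $|U|=a_i$ and $|W|=a_j$.

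(i) Let $R$ be a join of copies of $B_2$, and let $U$ and $W$ be arbitrary.

(ii) Let $L=\{l:b_lc_l\ne0\}$. Start with a triangle with vertices $u_l$ and opposite edges $w_l$. Replace the current poset $R$ by $R^{\{w_l:\,l\in L\}}$ a total of $j-1-k$ times, each time renaming $w_l'$ as $w_l$. Then apply the dual step, with $\{u_l:l\in L\}$, a total of $k-i-1$ times. The resulting $R$ has rank $n-1$. It has $\alpha_{k-1}(R)=1$, and every other $\alpha_r(R)$ equals $|L|$. For those $u_l$ and $w_m$ which are still defined, $u_l\not<w_m$ if and only if $l=m$.

If $k=j-1$, all three $w_l$ are defined, and we let $W$ consist of $c_l$ copies of each. Otherwise $R$ has a facet containing all vertices. Then we take $c_l$ copies of $w_l$ for $l\in L$ and fill up $W$ with copies of that facet. Choose $U$ dually, using the $b_l$. Then $\eps_{ij}=\sum_l b_lc_l$.

(iii) Start with a $4$-cycle $u_1u_2u_3u_4$ and its edges $w_0=u_1u_2$, $w_1=u_2u_3$ and $w_2=u_3u_4$. Replace $R$ by $R^{\{w_1,w_2\}}$ a total of $n-4$ times. Each time rename $w_1',w_2'$ as $w_1,w_2$, and let $w_0$ be a facet containing all vertices. Now all $\alpha_r(R)$ equal $2$. Of the vertices $u_1$ and $u_2$, the facet $w_0$ contains both, $w_1$ contains only $u_2$, and $w_2$ contains neither.

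If $a_j=0$, take $W=\emptyset$. Otherwise write $a_ia_j-a=qa_i+p$ with $0\le q<a_j$ and $0\le p\le a_i$. Let $U$ consist of $p$ copies of $u_1$ and $a_i-p$ copies of $u_2$. Let $W$ consist of $q$ copies of $w_2$, one copy of $w_1$, and $a_j-q-1$ copies of $w_0$. Then $\eps_{ij}=qa_i+p$.
\end{proof}

\section{$\cd$-indices of Gorenstein* posets of rank $6$}\label{sec:six}

The following lemma allows us to adjust $\alpha_{13}$ without changing $\alpha_{14}$.

\begin{lemma}\label{lem:tune}
Let $P$ be a PL poset of rank $6$, and let $\sigma$ be a $2$-cell which has $p+2$ vertices and lies in $e+2$ facets. For $t\ge1$ and $0\le x\le tp$ there is a PL poset with $\cd$-index
$$\Phi_P+2\cc\dd(\cc^2+e\dd)+(t\cc^2+x\dd)\dd\cc.$$
Every other $2$-cell of $P$ survives in it, with the same vertices and in the same facets.
\end{lemma}

\begin{proof}
Write $x=qp+s$ with $0\le q<t$ and $0\le s\le p$. By two splittings, cut $\sigma$ into a digon, an $(s+2)$-gon and a $(p-s+2)$-gon. Each splitting adds $\cc\dd(\cc^2+e\dd)$. Then split $3$-cells $q$ times along the whole disc $\sigma$, once along the $(s+2)$-gon, and $t-q-1$ times along the digon. This is possible because after a splitting along a disc, one of the pieces still contains that disc. A $3$-cell lies in two facets, so splitting it along a disc with $m+2$ boundary vertices adds $(\cc^2+m\dd)\dd\cc$.
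\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
(i) Necessity is Lemma \ref{lem:zero}. Conversely, the conditions say that $\Phi=(\cc^2+\alpha_1\dd)(\cc^3+\alpha_3\dd\cc+\alpha_4\cc\dd)$. Take the join of a polygon with a poset obtained from $B_2*B_2*B_2$ by splitting edges and $2$-cells.

(ii) Necessity is Lemma \ref{lem:one} with $k=2$, $b_l=b_{l,1}$, $p_l=c_{l,3}$ and $q_l=c_{l,4}$. For sufficiency, let $C$ be a triangle with vertices $u_l$ and opposite edges $w_l$. Let $R=C^V$, where $V$ consists of $p_l$ copies of each $w_l$. Let $W$ consist of $\alpha_{24}$ copies of a facet of $R$ with three vertices and $q_l$ copies of each $w_l'$. The facet $w_l'$ exists if $q_l>0$, since then $p_l>0$. Let $U$ consist of $b_l$ copies of each $u_l$, and put $P=(R^W)_U$.

By Lemma \ref{lem:weights}, $P$ has the required $\alpha_1,\dots,\alpha_4$ and $\eps_{14}$. By \eqref{eq:up} it has the required $\alpha_{24}$. The vertex $u_l$ lies on $2+\alpha_3-p_l$ edges of $R^W$, so the dual of \eqref{eq:up} gives $\alpha_{13}(P)=\sum_l b_l(\alpha_3-p_l)$, as required.

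(iii) Write $\alpha_{14}=q\alpha_1+r$ with $0\le q<\alpha_4$ and $0\le r\le\alpha_1$. Glue two squares along their boundary $u_1u_2u_3u_4$. Subdivide one of them, $D_0$, by the diagonal $u_1u_3$ and by an edge parallel to the side $u_3u_4$. Call this $2$-sphere $R$. Let $D_1\subset D_0$ be the half of the square containing $u_4$, and let $D_2\subset D_1$ be the digon. Let $Q=R_U$, where $U$ consists of $r$ copies of $u_1$ and $\alpha_1-r$ copies of $u_2$. Then
$$\Phi_Q=\cc^4+\alpha_1\dd\cc^2+2\cc\dd\cc+2\cc^2\dd+r\dd^2.$$
The suspensions of the discs $D_m$ are $3$-balls $E_0\supset E_1\supset E_2$ in $Q$. Their boundaries have the $\cd$-indices
$$\cc^3+\alpha_1\dd\cc+2\cc\dd,\qquad \cc^3+r\dd\cc+\cc\dd,\qquad \cc^3.$$

In $Q*B_2$, split facets $q$ times along $E_0$, then once along $E_1$, then $\alpha_4-q-1$ times along $E_2$. The result $P$ has the required $\alpha_1$, $\alpha_4$ and $\alpha_{14}$, while
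$$\alpha_2(P)=\alpha_3(P)=2,\qquad\alpha_{13}(P)=r,\qquad\alpha_{24}(P)=2q+1.$$
The suspension $\sigma$ of the side $u_1u_2$ is a $2$-cell containing all vertices of $P$. It lies in $e+2$ facets for some $e\le\alpha_4$. The suspension $\sigma^*$ of the side $u_3u_4$ is a digon. It lies on the boundary of each $E_m$, hence in all facets of $P$.

Apply Lemma \ref{lem:tune} to $\sigma$ with $t=\alpha_3-4$ and $x=\alpha_{13}-r$. Then apply its dual to $\sigma^*$ with $t=\alpha_2-4$ and $x=\alpha_{24}-2q-1-2e$. By hypothesis both values of $x$ are in the permitted range. The two steps add
\begin{gather*}
2\cc\dd(\cc^2+e\dd)+\bigl((\alpha_3-4)\cc^2+(\alpha_{13}-r)\dd\bigr)\dd\cc\qquad\text{and}\\
2\cc^2\dd\cc+\cc\dd\bigl((\alpha_2-4)\cc^2+(\alpha_{24}-2q-1-2e)\dd\bigr),
\end{gather*}
so the final $\cd$-index is $\Phi$.

(iv) Recall that $\eps_{14}$ counts incomparable pairs of an atom and a coatom. A coatom $F$ in such a pair has $\beta_1(F)>0$, hence $\beta_2(F)>0$. By Lemma \ref{lem:beta}(b) there are at most $\eps_{24}$ such coatoms, and each is in $\beta_1(F)\le\alpha_1$ pairs. Dually, at most $\eps_{13}$ atoms occur, each in at most $\alpha_4$ pairs. Thus $\eps_{14}$ is bounded by $\alpha_1\eps_{24}$, by $\eps_{13}\alpha_4$ and by $\eps_{13}\eps_{24}$. It is also bounded by $\alpha_1\alpha_4$.
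\end{proof}

\section{A counterexample in rank $7$}\label{sec:counter}

We first check the numerical obstruction.

\begin{lemma}\label{lem:colored}
Suppose that a colored complex has two vertices of color $5$, three edges of colors $\{1,3\}$ and three edges of colors $\{3,5\}$, and at most two vertices of color $1$. Then it has at most five triangles of colors $\{1,3,5\}$.
\end{lemma}

\begin{proof}
For a vertex $v$ of color $3$, let $r_v,s_v\le2$ be its numbers of neighbors of colors $1$ and $5$. The number of triangles is at most $\sum r_vs_v\le2\sum r_v=6$. Equality forces $s_v=2$ whenever $r_v>0$. Since $\sum r_v=3$, there are at least two such $v$. This contradicts $\sum s_v=3$.
\end{proof}

To build the sphere, we first create six copies of $\dd^3$, at the cost of six new triangles. We then zip these triangles together in pairs, inside cells that lie in only two facets. This halves $\alpha_{13}$ and changes neither $\alpha_{35}$ nor $\alpha_{135}$.

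\begin{proof}[Proof of Theorem \ref{thm:counter}]
We track only the monomials whose $\dd$'s all have odd positions, and call their sum the \emph{odd part}. By the remark after Lemma \ref{lem:ops}, it changes only when we split a $3$-cell, zip a $3$-cell, or perform an operation in position $1$ or $5$. The last never happens below.

Start with the $5$-sphere $B_4*B_4$. Its odd part is
$$\cc^6+2\dd\cc^4+2\cc^4\dd+4\dd\cc^2\dd.$$
Its $2$-skeleton is the boundary of a tetrahedron with vertices $0,1,2,3$. It has four $3$-cells $\sigma_0,\dots,\sigma_3$, each bounded by this $2$-sphere. Each pair $\sigma_a,\sigma_b$ bounds a $4$-cell $\rho_{ab}$. There are four facets, of which three contain a given $\sigma_a$ and two contain a given $\rho_{ab}$. In what follows $\{i,j,k\}=\{1,2,3\}$. We write $t_{ij}=t_{ji}$ for the triangle $0ij$, and $0i$, $ij$ for the original edges. A digon with edges $e$ and $f$ is written $\langle e,f\rangle$.

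\medskip
\emph{Step 1.} For each $i$, split $\sigma_i$ along the disc $t_{ij}\cup t_{ik}$. The new $2$-cell $q_i$ is a quadrilateral with vertices $0,j,i,k$ in cyclic order. Let $\sigma_i'$ be the $3$-cell bounded by $t_{ij}$, $t_{ik}$ and $q_i$. This step adds
$$3(\cc^2+2\dd)\,\dd\,(\cc^2+\dd).$$

\medskip
\emph{Step 2.} Subdivide each $q_i$ by four edges $f_{ij},e_{ij},e_{ik},f_{ik}$, which leave the vertex $0$ in this order and end at $j,i,i,k$ respectively. The pieces are
$$\langle0j,f_{ij}\rangle,\quad u_{ij},\quad\langle e_{ij},e_{ik}\rangle,\quad u_{ik},\quad\langle0k,f_{ik}\rangle,$$
where $u_{ij}$ is the triangle with edges $e_{ij}$, $f_{ij}$ and $ij$. Note that $u_{ij}\subset\sigma_i$ and $u_{ji}\subset\sigma_j$ have the same vertices. Both $e_{ij}$ and $f_{ji}$ join $0$ to $i$.

\medskip
\emph{Step 3.} For each of the three pairs $\{i,j\}$, subdivide $\rho_{ij}$ as follows.
\begin{itemize}
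\item[(a)] Split $\rho_{ij}$ along $\sigma_i'$, creating a $3$-cell $\tau_{ij}$ with the same boundary as $\sigma_i'$. Split the piece containing $\sigma_j'$ along $\sigma_j'$, creating $\tau_{ji}$. Let $\rho'$ be the $4$-cell containing both $\tau_{ij}$ and $\tau_{ji}$.
\item[(b)] The cells $t_{ij}$, $u_{ij}$ and $\langle0j,f_{ij}\rangle$ form a disc in $\partial\tau_{ij}$ with boundary $0i\cup e_{ij}$. Split $\tau_{ij}$ along it. This creates a digon $\langle0i,e_{ij}\rangle$ and a $3$-cell $\kappa_{ij}$ bounded by these four $2$-cells. Create $\kappa_{ji}$ in the same way.
\item[(c)] The closed cells $\kappa_{ij}$ and $\kappa_{ji}$ meet exactly in $t_{ij}$, so their union is a PL $3$-ball. Split $\rho'$ along it. The new $3$-cell $\pi$ is bounded by
$$u_{ij},\ \ u_{ji},\ \ \langle0i,e_{ij}\rangle,\ \ \langle0i,f_{ji}\rangle,\ \ \langle0j,e_{ji}\rangle,\ \ \langle0j,f_{ij}\rangle.$$
\item[(d)] Split $\pi$ along the union of the two digons containing $0i$, creating a digon $y_{ij}=\langle e_{ij},f_{ji}\rangle$. Split the piece containing the triangles along the union of the two digons containing $0j$, creating $y_{ji}=\langle e_{ji},f_{ij}\rangle$. This leaves a $3$-cell $x_{ij}$ bounded by $u_{ij}$, $u_{ji}$, $y_{ij}$ and $y_{ji}$.
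\end{itemize}
In (b) and (d) we split a $3$-cell by a digon twelve times in all. Each of these $3$-cells is interior to some $\rho_{ij}$, so it lies in exactly two facets. Hence Step 3 adds $12\cc^2\dd\cc^2$ to the odd part.

\medskip
\emph{Claim.} Every cell containing $e_{ij}$ and $f_{ji}$ contains $y_{ij}$, and every cell containing $u_{ij}$ and $u_{ji}$ contains $x_{ij}$.

So far we have only subdivided $B_4*B_4$. A closed cell as in the claim meets the interiors of both $\sigma_i$ and $\sigma_j$. It is therefore either interior to $\rho_{ij}$ or one of the two facets containing $\rho_{ij}$. The facets were not subdivided, so they contain all of $\rho_{ij}$.

Inside $\rho_{ij}$, the $4$-cell between $\sigma_i'$ and $\tau_{ij}$ and the cells subdividing $\tau_{ij}$ avoid the interior of $\sigma_j$. The same holds with $i$ and $j$ exchanged. The two halves of $\rho'$ contain all of $\pi$. There remain the five cells subdividing $\pi$. Among them only $x_{ij}$ contains a triangle. Those containing $e_{ij}$ are $y_{ij}$ and the two $3$-cells on either side of it. This proves the claim.

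\medskip
\emph{Step 4.} Zip the six digons $y_{ij}$. After that, $x_{ij}$ covers only $u_{ij}$ and $u_{ji}$, and these two triangles have the same edges. Now zip the three cells $x_{ij}$.

The nine zippings involve pairwise disjoint triples of cells. A zipping creates no new containments among the cells outside its triple. So the claim provides the remaining condition for each zipping when its turn comes. The first six zippings take place in position $2$. Each $x_{ij}$ lies in two facets, so each of the last three subtracts $(\cc^2+\dd)\dd\cc^2$.

\medskip
By Lemma \ref{lem:ops} the result is a PL poset $P$ of rank $7$. Adding up the contributions, its odd part is
$$\cc^6+2\dd\cc^4+12\cc^2\dd\cc^2+2\cc^4\dd+3\dd^2\cc^2+4\dd\cc^2\dd+3\cc^2\dd^2+6\dd^3.$$
These are the asserted coefficients, and Lemma \ref{lem:colored} shows that no colored complex has them. Joining $P$ with copies of $B_2$ on top preserves all $\alpha_S$ and gives counterexamples for every $n\ge6$. For $n\le5$ the conjecture is \cite[Corollary 4.5]{MN1}.
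\end{proof}

\section{Questions}\label{sec:Q}

Theorem \ref{thm:six} falls short of a full answer in rank $6$.

\begin{question}
Let $\alpha_2,\alpha_3\ge2$, and suppose that $\alpha_{13}$ or $\alpha_{24}$ lies outside the range of Theorem \ref{thm:six}(iii). Which values of $\alpha_{14}$ occur?
\end{question}

The sphere of Theorem \ref{thm:counter} has digons, so its face poset is not a lattice.

\begin{question}
Does the conjecture of Murai and Nevo hold for Gorenstein* lattices, or at least for polytopes?
\end{question}

Their conjecture would have implied that the coefficients of $\Phi_P(1,\dd)$ form the $f$-vector of an $\lfloor n/2\rfloor$-colored complex. This weaker statement is known for polytopes \cite{MN1}, and our obstruction does not address it.

\begin{question}
Does the weaker statement hold for all Gorenstein* posets?
\end{question}

\end{document}
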